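\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\M}[1]{M^{2,p}_{#1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of GWP for mKdV in modulation spaces]
{A short proof of global well-posedness for the modified KdV equation in modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
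Oh and Wang showed that the complex-valued modified KdV equation on the line is globally well-posed in the modulation spaces $\M{s}(\R)$ when $s\ge\frac14$ and $2\le p<\infty$. We give a short proof of this theorem, including both of its ingredients. The trilinear estimate comes from the Cauchy--Schwarz inequality and one pointwise bound, with no dyadic decomposition and no case analysis. The a priori bound comes from a scalar Riccati equation, with no perturbation determinant. The only results quoted from the theory of dispersive equations are the classical linear estimates in Bourgain spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Modified KdV equation}
This paper concerns the initial value problem for the complex modified KdV equation (mKdV):
\begin{equation}\label{mKdV}
\begin{cases}
\dt u+\dx^3u+6\mu|u|^2\dx u=0\\
u|_{t=0}=u_0,
\end{cases}
\qquad (x,t)\in\R\times\R .
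\end{equation}
Here $\mu=1$ (focusing) or $\mu=-1$ (defocusing), and we treat the two signs together. The equation belongs to the same integrable hierarchy as the cubic nonlinear Schr\"odinger equation (NLS) \cite{AKNS}. It is invariant under the scaling
\begin{equation}\label{scaling}
u_\lambda(x,t)=\lambda^{-1}u(\lambda^{-1}x,\lambda^{-3}t),
\end{equation}
which preserves the $\dot H^{-1/2}$-norm.

Kenig--Ponce--Vega \cite{KPV93} solved mKdV locally in $H^s(\R)$ for $s\ge\frac14$, and Tao \cite{Tao} later recovered this in the $X^{s,b}$-spaces of Bourgain \cite{Bo}. For real data, these solutions were shown to be global in \cite{CKSTT, Guo, Kishimoto}. For complex data, this follows from the conservation laws of Killip--Vi\c{s}an--Zhang \cite{KVZ} and Koch--Tataru \cite{KT}. Below $H^{1/4}$, the data-to-solution map is not uniformly continuous on bounded sets \cite{KPV01, CCT}. It is nevertheless continuous for all $s>-\frac12$, by the work of Harrop-Griffiths--Killip--Vi\c{s}an \cite{HKV}. In other scales of spaces, a contraction argument reaches rougher data: Gr\"unrock \cite{Grun} and Gr\"unrock--Vega \cite{GV} constructed local solutions in Fourier--Lebesgue spaces arbitrarily close to scaling.

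\subsection{Main results}
Let $I_n=[n-\frac12,n+\frac12)$ for $n\in\Z$, and let $\Pi_n$ be the Fourier multiplier with symbol $\mathbf 1_{I_n}$. Feichtinger's modulation space $\M{s}(\R)$ \cite{Fei} is given by the norm
\[
\|f\|_{\M{s}}=\big\|\,\|\Pi_nf\|_{H^s}\big\|_{\ell^p_n(\Z)} .
\]
By Plancherel's theorem, smooth cutoffs give an equivalent norm. For $2\le p<\infty$, we have $H^s\subset\M{s}\subset H^{s-1/2}$. Hence $\bigcap_s\M{s}=H^\infty:=\bigcap_sH^s$.

We reprove the following three results. The first is an a priori bound, due to Oh--Wang \cite{OW20} (who also allow $0\le s<\frac14$) and extended by Haque--Killip--Vi\c{s}an--Zhang \cite{HKVZ}.

\begin{proposition}\label{PROP:apriori}
Let $2\le p<\infty$ and $\frac14\le s<1-\frac1p$. If $u\in C(I;H^\infty)$ solves \eqref{mKdV} on an interval $I\ni0$, then
\begin{equation}\label{apriori}
\sup_{t\in I}\|u(t)\|_{\M{s}}\les\big(1+\|u_0\|_{\M{1/4}}\big)^{ps+\frac p2-1}\|u_0\|_{\M{s}},
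\end{equation}
with a constant depending only on $s$ and $p$.
\end{proposition}

The other two are the main theorems of Oh--Wang \cite{OW21}. We use their solution space $X^{s,b}_p$, which is recalled in Section \ref{SEC:prelim}, with $b=\frac12+\eps$ and any fixed $0<\eps\le\frac1{180p}$.

\begin{theorem}\label{THM:1}
Let $s\ge\frac14$ and $2\le p<\infty$. For each $R>0$, there is $T=T(s,p,\eps,R)>0$ with the following property. If $u_0\in\M{s}$ and $\|u_0\|_{\M{1/4}}\le R$, then \eqref{mKdV} has a unique solution
\[
u\in X^{s,b}_p([-T,T])\subset C([-T,T];\M{s}).
\]
The map $u_0\mapsto u$ is Lipschitz on $\M{s}$-bounded sets of such data.
\end{theorem}

\begin{theorem}\label{THM:2}
Let $s\ge\frac14$ and $2\le p<\infty$. Then the solutions in Theorem \ref{THM:1} are global. For every $T>0$, the data-to-solution map is Lipschitz from bounded subsets of $\M{s}$ to $C([-T,T];\M{s})$, and
\begin{equation}\label{growth}
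\sup_{|t|\le T}\|u(t)\|_{\M{s}}\le C\big(\|u_0\|_{\M{s}},T\big),
\end{equation}
where $C$ is increasing in both arguments. If $s<1-\frac1p$, then $C$ may be taken independent of $T$.
\end{theorem}

Three earlier approaches are relevant. In \cite{OW21}, the trilinear estimate behind Theorem \ref{THM:1} is divided into four frequency regimes, and the resonant regime into seven subcases. That proof uses Gr\"unrock's bilinear estimate and Tao's trilinear estimate in $H^{1/4}$, and it takes Proposition \ref{PROP:apriori} from \cite{OW20}, which rests on the perturbation determinant of \cite{KVZ}. Independently, Chen--Guo \cite{CG} obtained local well-posedness for real data in $\M{1/4}$, $2\le p\le\infty$, by a case analysis in $U^2$--$V^2$ spaces. Finally, \cite{HKVZ} constructs a continuous global flow for $1\le p<\infty$ and $0\le s<\frac32-\frac1p$ by combining the perturbation determinant with the main theorem of \cite{HKV}. That route does not give Lipschitz dependence. The proof below uses none of these results.

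For the local theory, we dualize the trilinear estimate and split the four frequencies into two pairs. The Cauchy--Schwarz inequality then gains a factor made of the first and second derivatives of the resonance function. We add the gains from the three possible pairings. The sum is large unless three of the frequencies have almost the same absolute value, and this forces every frequency to lie near $\pm\frac13$, $\pm1$ or $\pm3$ times the output frequency. Lemma \ref{LEM:mult} expresses this as one inequality, valid at all frequencies. The $\ell^p$-summation is then Young's inequality.

For the a priori bound, we solve the Riccati equation $w_x+(1-in)w=u+\mu\bar uw^2$ for each $n\in\Z$. The real part of the conserved quantity $\int\bar uw\,dx$ is comparable to $\|w\|_{L^2}^2$. For $u$ small in $\M{1/4}$, it is also comparable to $\|e^{-inx}u\|_{H^{-1}}^2$, separately for each $n$. There is thus no series to control and no remainder to sum in $n$.

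\begin{remark}
Several of the tools are borrowed. The use of Cauchy--Schwarz in $X^{s,b}$-spaces goes back to \cite{KPV96, Tao}. The two-against-two form used here is close to the frequency-restricted estimates of Correia--Oliveira--Silva \cite{COS}, and the first-derivative gain is the Jacobian in the bilinear estimate of \cite{Grun}. The Riccati equation and its conservation law are classical \cite{AKNS, WSK}, and they appear at low regularity, in terms of Green's functions, in \cite{HKV}. The defocusing case of the identity \eqref{positive} is used by Klaus \cite{Klaus} to study NLS in $M^{\infty,1}$. Its analogue for KdV is conservation of the $L^2$-norm of the Gardner variable \cite{MGK, KKL}. The description of modulation norms by modulated Sobolev norms and the reduction to small data follow \cite{OW20}, and the persistence argument follows \cite{OW21}. The steps that appear to be new are Lemma \ref{LEM:mult} and the use of the comparison \eqref{compare}, for each $n$, in place of remainder estimates.
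\end{remark}

\begin{remark}
We make no claim for $p=\infty$, $p<2$, or $s<\frac14$. The restriction $s\ge\frac14$ cannot be removed from Theorem \ref{THM:1} as stated, in view of the ill-posedness results in \cite{OW21, CG}, which we do not revisit.
\end{remark}

\section{Preliminaries}\label{SEC:prelim}

Throughout, $2\le p<\infty$ is fixed, $\jb{x}=(1+x^2)^{1/2}$, and $S(t)=e^{-t\dx^3}$. Implicit constants may depend on $s$, $p$ and $\eps$, but never on $n$. Following \cite{Bo, OW21}, set
\[
\|u\|_{X^{s,b}}=\|\jb{\xi}^s\jb{\tau-\xi^3}^b\widehat u(\xi,\tau)\|_{L^2_{\xi,\tau}},
\qquad
\|u\|_{X^{s,b}_p}=\big\|\,\|\Pi_nu\|_{X^{s,b}}\big\|_{\ell^p_n}.
\]
Both norms are invariant under $u\mapsto\bar u$. For a time interval $I$, the space $X^{s,b}_p(I)$ consists of restrictions to $I$, with the quotient norm. Fix $\eta\in C_c^\infty((-2,2))$ with $\eta=1$ on $[-1,1]$.

\begin{lemma}\label{LEM:lin}
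Let $s\in\R$, $0<\eps<\frac14$, $b=\frac12+\eps$, and $0<T\le1$. Then $X^{s,b}_p$ embeds continuously into $C_b(\R;\M{s})$, and
\[
\|\eta(t)S(t)f\|_{X^{s,b}_p}\les\|f\|_{\M{s}},\qquad
\Big\|\eta(\tfrac tT)\int_0^tS(t-t')F(t')\,dt'\Big\|_{X^{s,b}_p}\les T^\eps\|F\|_{X^{s,-1/2+2\eps}_p}.
\]
\end{lemma}

\begin{proof}
For $p=2$, these are the classical linear estimates; see \cite[Lemma 2.1]{GTV} and \cite[Section 2.6]{TaoBook}. Apply them to each $\Pi_n$-piece and take the $\ell^p_n$-norm.
\end{proof}

The local theory needs two calculus inequalities.

\begin{lemma}\label{LEM:calc}
\textup{(i)} If $\beta>1$ and $0\le\gamma\le\beta$, then $\int_\R\jb{y}^{-\beta}\jb{x-y}^{-\gamma}dy\les_{\beta}\jb{x}^{-\gamma}$.

\noindent\textup{(ii)} Let $\eps>0$. Uniformly over real polynomials $P$ of degree at most two,
\[
\int_\R\frac{|P'(x)|+|P''(x)|^{1/2}}{\jb{P(x)}^{1+\eps}}\,dx\les1 .
\]
\end{lemma}

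\begin{proof}
(i) The region $|x-y|\ge\frac12|x|$ is immediate. Elsewhere $|y|\ge\frac12|x|\ge|x-y|$, and the integrand is at most $\jb{y}^{-\gamma}\jb{x-y}^{-\beta}\les\jb{x}^{-\gamma}\jb{x-y}^{-\beta}$.

(ii) Since $P$ is monotone on each of two half-lines, $\int|P'|\jb{P}^{-1-\eps}dx\le2\int\jb{y}^{-1-\eps}dy$. If $P''\ne0$, the set where $|P'|<|P''|^{1/2}$ is an interval of length $2|P''|^{-1/2}$. It contributes at most $2$ to the integral of the second term, which is dominated by the first term everywhere else.
\end{proof}

The remaining facts are used only in Section \ref{SEC:apriori}. First,
\begin{equation}\label{prod1}
\|fg\|_{H^r}\les\|f\|_{H^r}\|g\|_{H^{3/4}},\qquad|r|\le\tfrac34 .
\end{equation}
This is standard for $r=0$ and $r=\frac34$, and follows in general by interpolation and duality. Second,
\begin{equation}\label{prod2}
\|g^2\|_{H^{1/4}}\les\|g\|_{H^{1/4}}\|\widehat g\|_{L^1}\les\|g\|_{L^2}\|g\|_{H^{3/4}} .
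\end{equation}
The first step is Young's inequality on the Fourier side. The second combines $\|g\|_{H^{1/4}}\le\|g\|_{L^2}^{2/3}\|g\|_{H^{3/4}}^{1/3}$ with $\|\widehat g\|_{L^1}\les\|g\|_{L^2}^{1/3}\|g\|_{H^{3/4}}^{2/3}$. The last bound follows by optimizing $\|\widehat g\|_{L^1}\les L^{1/2}\|g\|_{L^2}+L^{-1/4}\|g\|_{H^{3/4}}$ in $L>0$.

\begin{lemma}\label{LEM:mod}
\textup{(i)} $\sup_{n\in\Z}\|e^{-inx}f\|_{H^{-1/4}}\les\|f\|_{\M{1/4}}$.

\noindent\textup{(ii)} If $0\le s<1-\frac1p$, then $\big\|\jb{n}^s\|e^{-inx}f\|_{H^{-1}}\big\|_{\ell^p_n}\sim\|f\|_{\M{s}}$.

\noindent\textup{(iii)} Let $s\ge0$, let $\lambda$ be an odd positive integer, and let $f_\lambda(x)=\lambda^{-1}f(\lambda^{-1}x)$. Then
\[
\lambda^{-s-\frac12}\|f\|_{\M{s}}\le\|f_\lambda\|_{\M{s}}\le\lambda^{-\frac1p}\|f\|_{\M{s}} .
\]
\end{lemma}

\begin{proof}
Put $a_m=\|\Pi_mf\|_{H^s}^2$, with $s=\frac14$ in (i), so that $\|a\|_{\ell^p}\le\|a\|_{\ell^{p/2}}=\|f\|_{\M{s}}^2$.

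(i) We have $\|e^{-inx}f\|_{H^{-1/4}}^2\sim\sum_m\jb{m-n}^{-1/2}\jb{m}^{-1/2}a_m$. Apply H\"older's inequality, noting that $\jb{\cdot}^{-1/2}\in\ell^{2p'}$.

(ii) The lower bound is clear. For the upper bound, $\jb{n}^{2s}\les\jb{m}^{2s}+\jb{n-m}^{2s}$ gives
\[
\jb{n}^{2s}\|e^{-inx}f\|_{H^{-1}}^2\les\sum_m\jb{n-m}^{-2}a_m+\sum_m\jb{n-m}^{2s-2}\jb{m}^{-2s}a_m .
\]
Young's inequality bounds both sums in $\ell^{p/2}_n$. Indeed, the first kernel is in $\ell^1$, and so is the second if $s<\frac12$. If $\frac12\le s<1-\frac1p$, the second kernel is in $\ell^{p/2}$ and $\sum_m\jb{m}^{-2s}a_m\les\|a\|_{\ell^{p/2}}$.

(iii) We have $\|\Pi_nf_\lambda\|_{H^s}^2=\lambda^{-1}\int_{\lambda I_n}\jb{\xi/\lambda}^{2s}|\widehat f|^2d\xi$ and $\lambda^{-1}\jb{\xi}\le\jb{\xi/\lambda}\le\jb{\xi}$. The interval $\lambda I_n$ is a union of $\lambda$ intervals $I_m$. On these indices, $\|a\|_{\ell^{p/2}}\le\|a\|_{\ell^1}\le\lambda^{1-2/p}\|a\|_{\ell^{p/2}}$. Now sum in $n$.
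\end{proof}

\section{Proof of Theorems \ref{THM:1} and \ref{THM:2}}

\subsection{Trilinear estimate}
From now on,
\[
\theta=\frac1{9p},\qquad0<\eps\le\frac{\theta}{20},\qquad b=\frac12+\eps .
\]
The local theory rests on the following estimate.

\begin{proposition}\label{PROP:tri}
For $s\ge\frac14$,
\begin{equation}\label{tri}
\|u_1\bar u_2\dx u_3\|_{X^{s,-1/2+2\eps}_p}\les\sum_{j=1}^3\|u_j\|_{X^{s,b}_p}\prod_{k\ne j}\|u_k\|_{X^{1/4,b}_p}.
\end{equation}
\end{proposition}

The product is defined by convolution on the Fourier side, and the proof shows that this convolution converges absolutely almost everywhere. By \eqref{tri}, it is the limit of the products of the frequency truncations of the $u_j$. In particular, it is local in time.

We work on the hyperplane
\[
\Gamma=\Big\{(\xi_j,\tau_j)_{j=1}^4:\ \sum_j\xi_j=\sum_j\tau_j=0\Big\},
\]
with Lebesgue measure in any three of the four points $(\xi_j,\tau_j)$. Write $\sigma_j=\tau_j-\xi_j^3$ and
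\[
\Phi=\sum_{j=1}^4\xi_j^3=-\sum_{j=1}^4\sigma_j=3(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_1+\xi_4).
\]
The gain from dispersion is measured by the symmetric function
\[
J=J_{12}J_{34}+J_{13}J_{24}+J_{14}J_{23},\qquad J_{ij}=|\xi_i^2-\xi_j^2|+|\xi_i+\xi_j|^{1/2}.
\]

\subsection{The Cauchy--Schwarz step}
Let $b_1=b_2=b_3=\frac12+\eps$ and $b_4=\frac12-2\eps$.

\begin{lemma}\label{LEM:CS}
For nonnegative $h_1,\dots,h_4\in L^2(\R^2)$,
\[
\int_\Gamma\frac{J^{1/2}}{\jb{\Phi}^{5\eps}}\prod_{j=1}^4\frac{h_j(\xi_j,\tau_j)}{\jb{\sigma_j}^{b_j}}\les\prod_{j=1}^4\|h_j\|_{L^2}.
\]
\end{lemma}

\begin{proof}
We may replace $J$ by one of its terms $J_{ij}J_{kl}$. The integrand is then $F_{ij}F_{kl}$, where
\[
F_{ij}=h_ih_j\,\frac{J_{kl}^{1/2}}{\jb{\Phi}^{5\eps/2}\jb{\sigma_k}^{b_k}\jb{\sigma_l}^{b_l}}
\]
and $F_{kl}$ is defined by exchanging the two pairs. By the Cauchy--Schwarz inequality, it suffices to show that $\|F_{ij}\|_{L^2(\Gamma)}\les\|h_i\|_{L^2}\|h_j\|_{L^2}$ for every pair $\{i,j\}$.

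Fix $(\xi_i,\tau_i)$ and $(\xi_j,\tau_j)$, and put $\rho=\sigma_i+\sigma_j$. Then $\sigma_k+\sigma_l=-\Phi-\rho$. One of $2b_k,2b_l$ equals $1+2\eps$, and the other is at least $1-4\eps$. Integrating in $\tau_k$ by Lemma \ref{LEM:calc}\,(i), we get
\[
\iint\frac{J_{kl}\,d\tau_k\,d\xi_k}{\jb{\Phi}^{5\eps}\jb{\sigma_k}^{2b_k}\jb{\sigma_l}^{2b_l}}
\les\int\frac{J_{kl}\,d\xi_k}{\jb{\Phi}^{5\eps}\jb{\Phi+\rho}^{1-4\eps}}
\le\int\Big(\frac{J_{kl}}{\jb{\Phi}^{1+\eps}}+\frac{J_{kl}}{\jb{\Phi+\rho}^{1+\eps}}\Big)d\xi_k .
\]
Since $\xi_k+\xi_l$ is fixed, $\Phi$ is a polynomial in $\xi_k$ of degree at most two, with $\Phi'=3(\xi_k^2-\xi_l^2)$ and $\Phi''=6(\xi_k+\xi_l)$. Thus $J_{kl}\le|\Phi'|+|\Phi''|^{1/2}$. Lemma \ref{LEM:calc}\,(ii) bounds the last integral uniformly in the fixed variables.
\end{proof}

\subsection{A pointwise bound on the multiplier}
Let $\Lambda=\{\pm\frac13,\pm1,\pm3\}$. For $n\in\Z$, define the weight
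\[
\omega_n(\xi)=\sum_{\kappa\in\Lambda}\bigg(\frac1{\jb{\xi-\kappa n}^{1-\theta}}+\frac1{\jb{\xi}^{1/2}\jb{\xi-\kappa n}^{1/2-\theta}}\bigg).
\]

\begin{lemma}\label{LEM:mult}
If $\xi_1+\xi_2+\xi_3+\xi_4=0$ and $-\xi_4\in I_n$, then
\begin{equation}\label{mult}
\frac{\jb{\xi_4}^{1/2}|\xi_3|^2}{\prod_{j=1}^3\jb{\xi_j}^{1/2}}\les\frac{J}{\jb{\Phi}^{\theta/2}}\prod_{j=1}^3\omega_n(\xi_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $y_1\ge y_2\ge y_3\ge y_4$ be the numbers $|\xi_j|$ in decreasing order, and set
\[
N=y_1,\qquad d=\min(y_1-y_3,\,y_2-y_4).
\]

\smallskip\noindent\emph{Step 1: two lower bounds for $J$.}
Put $\alpha=\xi_1+\xi_2$, $\beta=\xi_1+\xi_3$, $\gamma=\xi_1+\xi_4$. Then $\Phi=3\alpha\beta\gamma$, $\xi_1-\xi_2=\beta+\gamma$, and $\xi_3-\xi_4=\beta-\gamma$. Hence
\[
J_{12}J_{34}=\big(|\alpha||\beta+\gamma|+|\alpha|^{1/2}\big)\big(|\alpha||\beta-\gamma|+|\alpha|^{1/2}\big)
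\ge|\alpha|\big(1+|\alpha\beta\gamma|^{1/2}\big),
\]
because $|\beta+\gamma|+|\beta-\gamma|\ge|\beta\gamma|^{1/2}$. The other two pairings obey the same bound with the factor $|\alpha|$ replaced by $|\beta|$ and $|\gamma|$. Each $2\xi_j$ is a signed sum of $\alpha,\beta,\gamma$, so adding the three bounds gives
\begin{equation}\label{J1}
J\ges N\jb{\Phi}^{1/2}.
\end{equation}
Next, pair the largest frequency with the third largest, and the second largest with the smallest. Since $y_2\ge N/3$ and $d\le N$,
\[
J\ge(y_1^2-y_3^2)(y_2^2-y_4^2)\ge\tfrac13N^2d^2\ge\tfrac13Nd^3.
\]
Together with \eqref{J1}, this gives $J\ges N\jb{d}^3$. Taking a geometric mean of this bound and \eqref{J1}, we obtain
\begin{equation}\label{J2}
J\ges N\jb{\Phi}^{\theta/2}\jb{d}^{3(1-\theta)}.
\end{equation}

\smallskip\noindent\emph{Step 2: location of the frequencies.}
By the definition of $d$, three of the $|\xi_j|$ lie in an interval $[y,y+d]$ with $y\ge0$. The remaining one is the absolute value of a signed sum of these three, so it lies within $3d$ of $y$ or of $3y$. Hence, for all $i$ and $j$, there is $\kappa\in\{\frac13,1,3\}$ with $|\xi_j|=\kappa|\xi_i|+O(d)$. In particular, for every $j$,
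\begin{equation}\label{loc}
\min_{\kappa\in\Lambda}\jb{\xi_j-\kappa n}\les\jb{d}\qquad\text{and}\qquad\jb{N}\les\jb{\xi_j}+\jb{d}.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
We have $\jb{\xi_4}^{1/2}|\xi_3|^2\le N\jb{N}^{3/2}$. By \eqref{J2}, the left side of \eqref{mult} is therefore bounded by a constant times
\[
\frac{J}{\jb{\Phi}^{\theta/2}}\prod_{j=1}^3\frac{\jb{N}^{1/2}}{\jb{\xi_j}^{1/2}\jb{d}^{1-\theta}} .
\]
By \eqref{loc}, the $j$th factor is $\les\jb{d}^{-1+\theta}+\jb{\xi_j}^{-1/2}\jb{d}^{-1/2+\theta}\les\omega_n(\xi_j)$.
\end{proof}

\subsection{Summation over the unit intervals}

\begin{lemma}\label{LEM:sum}
For every nonnegative sequence $a$, we have $\big\|\sum_m\omega_n(m)a_m\big\|_{\ell^{3p/2}_n}\les\|a\|_{\ell^p}$.
\end{lemma}

\begin{proof}
We have $\jb{m-\kappa n}\sim\jb{m-\lfloor\kappa n\rfloor}$, and the map $n\mapsto\lfloor\kappa n\rfloor$ is at most three-to-one. It is thus enough to treat $\kappa=1$. Note that $1+\frac2{3p}=(1-3\theta)+\frac1p$.

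For the first term of $\omega_n$, apply Young's inequality with $\jb{\cdot}^{-1+\theta}\in\ell^q$, where $\frac1q=1-3\theta$. For the second term, H\"older's inequality gives $\|\jb{m}^{-1/2}a_m\|_{\ell^r}\les\|a\|_{\ell^p}$, where $\frac1r=\frac1p+\frac12-\theta<1$. Now apply Young's inequality with $\jb{\cdot}^{-1/2+\theta}\in\ell^q$, where $\frac1q=\frac12-2\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:tri}]
Since the norms are invariant under conjugation, we may replace $\bar u_2$ by $u_2$. The argument below involves only the $|\widehat u_j|$, and $\jb{\xi_4}^{s-1/4}\les\sum_{j=1}^3\jb{\xi_j}^{s-1/4}$ on $\Gamma$. We may therefore take $s=\frac14$.

Let $h_j=\jb{\xi}^{1/4}\jb{\tau-\xi^3}^b|\widehat u_j|$ for $j=1,2,3$, and fix $n$. By duality,
\[
\|\Pi_n(u_1u_2\dx u_3)\|_{X^{1/4,-1/2+2\eps}}
\les\sup_{\substack{h_4\ge0\\ \|h_4\|_{L^2}=1}}\int_\Gamma\mathbf 1_{I_n}(-\xi_4)\frac{\jb{\xi_4}^{1/4}|\xi_3|}{\prod_{j=1}^3\jb{\xi_j}^{1/4}}\prod_{j=1}^4\frac{h_j(\xi_j,\tau_j)}{\jb{\sigma_j}^{b_j}} .
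\]
Insert the square root of \eqref{mult}, and recall that $\frac\theta4\ge5\eps$. Lemma \ref{LEM:CS}, applied with $\omega_n^{1/2}h_j$ in place of $h_j$ for $j\le3$, bounds the right side by a constant times
\[
\prod_{j=1}^3\|\omega_n(\xi)^{1/2}h_j\|_{L^2}\sim\prod_{j=1}^3\Big(\sum_m\omega_n(m)\|\Pi_mu_j\|_{X^{1/4,b}}^2\Big)^{1/2}.
\]
By Lemma \ref{LEM:sum} and $\ell^{p/2}\subset\ell^p$, the $j$th factor has $\ell^{3p}_n$-norm $\les\|u_j\|_{X^{1/4,b}_p}$. H\"older's inequality in $n$ finishes the proof.
\end{proof}

\subsection{Local well-posedness}
We now prove Theorem \ref{THM:1}. Write $\|\cdot\|_r$ for the $X^{r,b}_p$-norm, and consider
\[
\mathcal Tu=\eta(t)S(t)u_0-6\mu\,\eta(\tfrac tT)\int_0^tS(t-t')\big(|u|^2\dx u\big)(t')\,dt' .
\]
Let $\widetilde{\mathcal T}$ be the same map with data $\tilde u_0$. For $r\in\{\frac14,s\}$, Lemma \ref{LEM:lin} and Proposition \ref{PROP:tri} give
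\begin{align}
\|\mathcal Tu\|_r&\le C\|u_0\|_{\M{r}}+CT^\eps\|u\|_{1/4}^2\|u\|_r,\label{self}\\
\|\mathcal Tu-\widetilde{\mathcal T}\tilde u\|_r&\le C\|u_0-\tilde u_0\|_{\M{r}}+CT^\eps K_{1/4}\big(K_{1/4}\|u-\tilde u\|_r+K_r\|u-\tilde u\|_{1/4}\big),\label{diff}
\end{align}
where $K_r=\|u\|_r+\|\tilde u\|_r$. By Fatou's lemma, the set
\[
\big\{u:\ \|u\|_r\le2C\|u_0\|_{\M{r}}\text{ for }r=\tfrac14\text{ and }r=s\big\}
\]
is complete for the $\|\cdot\|_{1/4}$-metric. If $T=c(1+R)^{-2/\eps}$ with $c$ small, then $\mathcal T$ is a contraction on this set. Its fixed point solves \eqref{mKdV} on $[-T,T]$. Lipschitz dependence follows from \eqref{diff}, used first with $r=\frac14$ and then with $r=s$.

For uniqueness, take two solutions in $X^{1/4,b}_p(I)$ that agree at some time, which we may take to be $0$. The estimate \eqref{diff} with $r=\frac14$ passes to the quotient norms on $I\cap[-T',T']$. For small $T'$, it shows that the solutions agree on this interval. The set of times where they agree is thus open and closed in $I$. This proves Theorem \ref{THM:1}.

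Any solution in $C(I;H^\infty)$, and in particular any Schwartz solution, lies in $X^{s,b}_p$ on compact time intervals. It therefore coincides with the solution just constructed.

\subsection{Persistence of regularity}
We deduce Theorem \ref{THM:2} from Theorem \ref{THM:1} and Proposition \ref{PROP:apriori}. The latter is proved in Section \ref{SEC:apriori}, independently of this section.

Suppose that $u$ is a solution on $I\ni0$ with $\sup_I\|u(t)\|_{\M{1/4}}\le R$, and that $u_0\in\M{s}$. Theorem \ref{THM:1} can then be applied repeatedly with one time step $T_0=T_0(s,R)$. By uniqueness, $u\in C(I;\M{s})$ and
\begin{equation}\label{persist}
\|u(t)\|_{\M{s}}\le C^{1+|t|/T_0}\|u_0\|_{\M{s}} .
\end{equation}
In particular, if $u_0\in H^\infty$, the maximal $\M{1/4}$-solution is continuous with values in $H^\infty$. Proposition \ref{PROP:apriori} bounds its $\M{1/4}$-norm on its whole lifespan, so it is global.

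Now let $u_0\in\M{s}$. The truncations $\sum_{|n|\le k}\Pi_nu_0$ lie in $H^\infty$ and converge to $u_0$ in $\M{s}$. By \eqref{apriori}, the corresponding global solutions are bounded in $\M{1/4}$, uniformly in $k$ and $t$, by some $R=R(\|u_0\|_{\M{1/4}})$. By \eqref{persist}, they are bounded in $\M{s}$ on bounded time intervals. Applying the Lipschitz bound of Theorem \ref{THM:1} on consecutive intervals of length $T_0$, we see that they converge to a global solution with data $u_0$. The same iteration gives Lipschitz dependence on every bounded time interval. Finally, \eqref{persist} passes to the limit and gives \eqref{growth}, and so does \eqref{apriori} when $s<1-\frac1p$. This proves Theorem \ref{THM:2}.

\section{On the a priori bound}\label{SEC:apriori}

It remains to prove Proposition \ref{PROP:apriori}.

\subsection{The Riccati equation}

\begin{lemma}\label{LEM:ric}
There is an absolute constant $\delta>0$ such that, for $\|q\|_{H^{-1/4}}<\delta$, the equation
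\begin{equation}\label{ric}
g'+g=q+\mu\bar qg^2
\end{equation}
has a unique solution with $\|g\|_{H^{3/4}}\le2\delta$. The map $q\mapsto g$ is $C^1$, in the real sense, from $H^{-1/4}$ to $H^{3/4}$. If $q\in H^\infty$, then $g\in H^\infty$ and
\begin{equation}\label{compare}
\Re\int_\R\bar qg\,dx\sim\|q\|_{H^{-1}}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $1+\dx$ is an isometry from $H^{r+1}$ onto $H^r$. By \eqref{prod1}, the map $g\mapsto(1+\dx)^{-1}(q+\mu\bar qg^2)$ is a contraction on the ball of radius $2\delta$ in $H^{3/4}$ when $\delta$ is small. It is a real polynomial in $(q,g)$, so the fixed point is a $C^1$ function of $q$. We may also assume that $\|g\|_{L^\infty}\le\frac12$. If $q\in H^\infty$, repeated use of \eqref{ric} gives $g\in H^\infty$.

For a test function $\phi$, the estimates \eqref{prod1} and \eqref{prod2} give
\[
\Big|\int\bar qg^2\phi\,dx\Big|\les\|q\|_{H^{-1/4}}\|g^2\|_{H^{1/4}}\|\phi\|_{H^{3/4}}\les\delta^2\|g\|_{L^2}\|\phi\|_{H^1}.
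\]
Thus $\|\bar qg^2\|_{H^{-1}}\le\frac12\|g\|_{L^2}$ for small $\delta$. Taking $H^{-1}$-norms in \eqref{ric}, we obtain $\|g\|_{L^2}\sim\|q\|_{H^{-1}}$.

Finally, multiply \eqref{ric} by $\bar g$ and take real parts:
\[
\tfrac12(|g|^2)'+|g|^2=(1+\mu|g|^2)\Re(\bar qg).
\]
After division by $1+\mu|g|^2$, the first term is the derivative of $\frac\mu2\log(1+\mu|g|^2)$. Hence
\begin{equation}\label{positive}
\Re\int_\R\bar qg\,dx=\int_\R\frac{|g|^2}{1+\mu|g|^2}\,dx\sim\|g\|_{L^2}^2,
\end{equation}
which proves \eqref{compare}.
\end{proof}

\subsection{The conservation law}

\begin{lemma}\label{LEM:cons}
Let $n\in\Z$, and let $u\in C(I;H^\infty)$ solve \eqref{mKdV} on an interval $I\ni0$. Suppose that $\|e^{-inx}u(t)\|_{H^{-1/4}}<\delta$ on $I$. Then, with absolute constants,
\[
\|e^{-inx}u(t)\|_{H^{-1}}\sim\|e^{-inx}u_0\|_{H^{-1}},\qquad t\in I.
\]
\end{lemma}

\begin{proof}
Let $g(t)$ be given by Lemma \ref{LEM:ric} with $q=e^{-inx}u(t)$. Put $w=e^{inx}g$, $v=\mu\bar u$, and $z=1-in$. Then $w\in C^1(I;H^{3/4})$ and
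\begin{equation}\label{ric2}
w_x=u-zw+vw^2 .
\end{equation}
Since $\int vw\,dx=\mu\int\bar qg\,dx$, the comparison \eqref{compare} reduces the lemma to conservation of $\int vw\,dx$.

The entries of the time part of the Lax pair \cite{AKNS} are
\begin{align*}
A&=vu_x-uv_x-zuv-\tfrac12z^3,\\
B&=v_{xx}+zv_x+z^2v+2uv^2,\\
C&=-u_{xx}+zu_x-z^2u-2u^2v .
\end{align*}
By \eqref{mKdV}, we have $u_t=-u_{xxx}-6uvu_x$ and $v_t=-v_{xxx}-6uvv_x$. Direct substitution then shows that
\begin{equation}\label{lax}
A_x=-uB-vC,\qquad u_t=C_x+zC-2Au,\qquad v_t=-B_x+zB+2Av .
\end{equation}
Let $W=C-2Aw-Bw^2$. From \eqref{ric2} and \eqref{lax},
\begin{align*}
(\dx+z-2vw)W&=(C_x+zC-2Au)-2(A_x+uB+vC)w+(-B_x+zB+2Av)w^2\\
&=u_t+v_tw^2 .
\end{align*}
Differentiating \eqref{ric2} in $t$ shows that $w_t$ solves the same linear equation. At each time, $w_t-W$ is therefore a multiple of $\exp\big(-zx+2\int_0^xvw\big)$. This function is unbounded as $x\to-\infty$, because $\Re z=1$ and $vw\in L^1$. As $w_t-W$ is bounded, we conclude that $w_t=W$. Using \eqref{lax} and \eqref{ric2} once more,
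\[
(vw)_t=-B_xw+vC+B(zw-vw^2)=-B_xw+vC+B(u-w_x)=-(A+Bw)_x .
\]
Apart from the constant $-\frac12z^3$, the function $A+Bw$ is a sum of products of at least two $H^\infty$ functions. Integration in $x$ gives $\frac d{dt}\int vw\,dx=0$.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:apriori}}
By Lemma \ref{LEM:mod}\,(i), there is $\delta_1>0$ such that $\|f\|_{\M{1/4}}\le\delta_1$ implies $\|e^{-inx}f\|_{H^{-1/4}}<\delta$ for all $n$. Consider a subinterval of $I$ that contains $0$ and on which $\|u(t)\|_{\M{1/4}}\le\delta_1$. On it, Lemma \ref{LEM:cons} applies for every $n$, and Lemma \ref{LEM:mod}\,(ii) gives
\begin{equation}\label{small}
\|u(t)\|_{\M{s}}\le C_s\|u_0\|_{\M{s}},\qquad\tfrac14\le s<1-\tfrac1p,
\end{equation}
with $C_s\ge1$. This range contains $s=\frac14$, since $p\ge2$. If $\|u_0\|_{\M{1/4}}\le\delta_1/(2C_{1/4})$, then continuity in time shows that $\|u(t)\|_{\M{1/4}}$ never reaches $\delta_1$. In this case, \eqref{small} holds on all of $I$.

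For general data, Lemma \ref{LEM:mod}\,(iii) provides an odd integer $\lambda\sim(1+\|u_0\|_{\M{1/4}})^p$ for which the rescaled solution $u_\lambda$ in \eqref{scaling} satisfies this smallness condition. By \eqref{small} and Lemma \ref{LEM:mod}\,(iii),
\[
\|u(t)\|_{\M{s}}\le\lambda^{s+\frac12}\|u_\lambda(\lambda^3t)\|_{\M{s}}\les\lambda^{s+\frac12}\|u_\lambda(0)\|_{\M{s}}\le\lambda^{s+\frac12-\frac1p}\|u_0\|_{\M{s}} .
\]
This is \eqref{apriori}. \qed

\end{document}
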